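\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Permutation Sums and the Erd\H{o}s--Moser Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the sum $\sum_i a_ib_{\tau(i)}$, where $\{a_i\}$ and $\{b_i\}$ are sets of $n$ complex numbers and $\tau$ is a uniform random permutation. For large $n$, its largest atom is maximal exactly when both sets are arithmetic progressions. This proves the bound $(12/\sqrt{2\pi}+o(1))n^{-5/2}$ conjectured by Hunter, Pohoata and Zhu, where the previous bound was $O(n^{-5/2}\log n)$. Progressions are also shown to be the only minimizers, for large $n$, of the R\'enyi entropy of each order $\alpha\geq1$.
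\end{abstract}

\keywords{anti-concentration, R\'enyi entropy, random permutations}
\subjclass{60C05 (Primary), 60E15, 94A17, 11P70 (Secondary)}

\maketitle

\section{Introduction}

We write $|A|$ for the size of a finite set $A$, and $[n]=\{1,\dots,n\}$. The largest atom of a discrete random variable $X$ is
\[
Q(X)\coloneqq\max_x\PP(X=x).
\]
The standard Gaussian density is denoted by $g$, and logarithms are natural. The letters $c$ and $C$ stand for positive constants, independent of $n$, which may change from line to line.

\begin{defn}[R\'enyi Entropy]
If $X$ has probability mass function $f$ and $\alpha\in(0,1)\cup(1,\infty)$, set
\[
H_\alpha(X)=H_\alpha(f)\coloneqq\frac1{1-\alpha}\log\sum_xf(x)^\alpha .
\]
The limiting cases are $H_1(X)=-\sum_xf(x)\log f(x)$ and $H_\infty(X)=-\log Q(X)$. For a density $F$ on $\R$, $h_\alpha(F)$ is defined in the same way, with integrals for sums.
\end{defn}

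We will use that $H_\alpha$ is non-increasing in $\alpha$, and that the entropy of a mixture is at least the smallest entropy of a component.

Erd\H{o}s and Moser asked how large $Q(\sum_ia_i\xi_i)$ can be when the $\xi_i$ are independent fair Bernoulli variables and the real numbers $a_i$ are distinct. S\'ark\"ozy and Szemer\'edi \cite{SS} removed a logarithm from the first estimate and obtained the correct order $n^{-3/2}$. Stanley \cite{Sta} then proved that an arithmetic progression is extremal. Our subject is the same question on the symmetric group.

\begin{defn}[Permutation Sum]
For lists $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ of complex numbers, and $\tau$ a uniform random permutation of $[n]$, set
\[
S(A,B)\coloneqq\sum_{i=1}^na_ib_{\tau(i)},\qquad T_n\coloneqq S([n],[n]).
\]
\end{defn}

Lists with distinct entries are identified with sets, and $\tau$ is then also viewed as a bijection from $A$ to $B$. An invertible affine map applied to $A$ or to $B$ changes $S(A,B)$ by an invertible affine map, and so preserves its entropies. For a real list with average $\bar a$, put
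\[
V(A)\coloneqq\sum_i(a_i-\bar a)^2=\frac1n\sum_{i<j}(a_i-a_j)^2 .
\]
For real lists, $S(A,B)$ has mean $n\bar a\bar b$ and variance $V(A)V(B)/(n-1)$. A set of $n$ integers has $V(A)\geq V_n\coloneqq n(n^2-1)/12$, with equality only for intervals. We write
\[
\sigma_n^2\coloneqq\Var(T_n)=\frac{V_n^2}{n-1}\sim\frac{n^5}{144}.
\]

Bounds of order $1/n$ for permutation sums, which require only one list to have distinct entries, were given by S\"oze \cite{Soz}, Pawlowski \cite{Paw}, and Berger, Berkowitz, Devlin and Vu \cite{BBDV}. The case of two sets was raised by Alon, Pohoata and Zhu (see \cite{DNPTV}). The best earlier bound is the following.

\begin{thm}[Do--Nguyen--Phan--Tran--Vu \cite{DNPTV}]
If $A,B\subset\R$ are sets of size $n\geq2$, then $Q(S(A,B))\leq Cn^{-5/2}\log n$.
\end{thm}

Hunter, Pohoata and Zhu \cite{HPZ} independently proved this with $\log^2n$ in place of $\log n$, together with a version for repeated entries. They conjectured that the correct bound is $(12/\sqrt{2\pi}+o(1))n^{-5/2}$, and they also posed the weaker bound $O(n^{-5/2})$ as a problem.

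We will prove the conjecture in an exact form. For every $\alpha\in[1,\infty]$, every $n\geq n_0(\alpha)$, and all sets $A,B\subset\CC$ of size $n$,
\[
H_\alpha(S(A,B))\geq H_\alpha(T_n),
\]
with equality if and only if $A$ and $B$ are arithmetic progressions (Theorem \ref{thm:main}). The case $\alpha=\infty$ reads
\[
Q(S(A,B))\leq Q(T_n)=\Big(\frac{12}{\sqrt{2\pi}}+o(1)\Big)n^{-5/2}.
\]
For $\alpha\in(0,1)$ we obtain the entropy inequality up to $o(1)$. We also remove the logarithms from the bound of \cite[Theorem 1.3]{HPZ} for repeated entries.

Our Fourier estimates resemble the method used by Madiman, Melbourne and Roberto \cite{MMR} for Bernoulli sums, which has its roots in \cite{Bal,NP}. They bound all $L^q$ norms of a single Fourier factor by comparing its distribution function with that of a Gaussian, and they combine the factors through H\"older's inequality with weights proportional to the variances. A permutation sum is a mixture of weighted Bernoulli sums, and we use their H\"older step to handle repeated entries. The comparison of distribution functions, which in \cite{MMR} comes from counting sign changes, here comes from the level set argument of Hal\'asz \cite{Hal} and a robust version of a sum-product lemma of Pohoata \cite{Poh}. No incidence geometry is needed.

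From there we pass to an inverse theorem and then to stability, following the plan of Nguyen's analytic treatment \cite{Ngu} of the classical Erd\H{o}s--Moser problem. Stability does not identify the minimizer, since moving an endpoint of $[n]$ outward by one changes the variance by a factor of only $1+O(n^{-2})$. The last step reaches this precision by interpolating between $(A,B)$ and a pair of intervals. It uses a variant of Goldstein's zero bias coupling \cite{Gol}.

The paper is organized as follows. Section \ref{sec:perm} contains the $L^q$ bounds and the resulting estimate for $Q$. Section \ref{sec:renyi} proves the inverse theorem and finds the least entropy up to $o(1)$. Section \ref{sec:min} identifies the minimizers, and Section \ref{sec:EM} returns to the questions of \cite{HPZ}. Two technical lemmas are proved in the appendix.

\section{Permutation Sums}\label{sec:perm}

By a \emph{seminorm} on an abelian group we mean a function $p\geq0$ with $p(0)=0$, $p(-x)=p(x)$ and $p(x+y)\leq p(x)+p(y)$. A root mean square of seminorms is a seminorm, by Minkowski's inequality. Inside an expectation, $x,x'$ denote independent uniform entries of a list $X$, and similarly for other letters. We will often use the following consequence of Markov's inequality.
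\begin{equation}\label{eq:markov}
\begin{gathered}
\text{If }\E\,p(x-x')^2\leq r^2,\text{ then some }x_0\in X\text{ has }\E\,p(x-x_0)^2\leq r^2,\\
\text{and }p(x-x_0)\leq2r\text{ for at least three quarters of the }x\in X.
\end{gathered}
\end{equation}

Fix non-constant lists $A,B$ of length $n$, and write $S=S(A,B)$. Let $G\cong\Z^d$ be the additive group generated by the products $a_ib_j$. Its characters $\chi$ form a torus, with Haar probability measure $\mu$. By Fourier inversion,
\begin{equation}\label{eq:inv}
Q(S)\leq\int|\E\chi(S)|\,d\mu(\chi).
\end{equation}

\begin{defn}
For lists $X,Y$ with $(X-X)(Y-Y)\subset G$, set
\[
N_{X,Y}(\chi)\coloneqq\Big(\E\big|1-\chi\big((x-x')(y-y')\big)\big|^2\Big)^{1/2},
\qquad v_{X,Y}\coloneqq\exp(-N_{X,Y}^2).
\]
\end{defn}

The function $N_{X,Y}$ is a seminorm on the torus. Our first lemma says that $v_{A,B}$ can play the part of the characteristic function of one summand. A sharper inequality of this kind is due to Roos \cite{Roo}. We include a short proof, which uses the size bias argument of \cite{GG}.

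\begin{lem}\label{lem:bern}
For every character $\chi$, $|\E\chi(S)|\leq v_{A,B}(\chi)^{n/72}$.
\end{lem}

\begin{proof}
Let $\omega,\tau$ be independent uniform permutations, let $m=\lfloor n/2\rfloor\geq n/3$, and put
\[
Z_r=(a_{\omega(2r-1)}-a_{\omega(2r)})(b_{\tau(2r-1)}-b_{\tau(2r)}),\qquad r\in[m].
\]
Exchanging $\tau(2r-1)$ and $\tau(2r)$ according to independent fair Bernoulli variables $\xi_r$ shows that $S$ has the law of $\sum_ia_{\omega(i)}b_{\tau(i)}-\sum_r\xi_rZ_r$. For $|z|=1$ we have $|1+z|/2\leq e^{-|1-z|^2/8}$. Hence
\[
|\E\chi(S)|\leq\E e^{-W},\qquad W=\sum_{r=1}^mW_r,\qquad W_r=\tfrac18|1-\chi(Z_r)|^2\in[0,\tfrac12].
\]
Repeated indices contribute zero to $N_{A,B}^2$, so $\E W\geq nN_{A,B}(\chi)^2/24$.

The law of $(\omega,\tau)$ given $\omega(1),\omega(2),\tau(1),\tau(2)$ is obtained from the unconditional law by at most four transpositions, which bring the prescribed values to positions $1$ and $2$. These alter at most five of the $W_r$. With $L(\theta)=\E e^{-\theta W}$ it follows that, for $\theta\geq0$,
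\[
-L'(\theta)=m\,\E[W_1e^{-\theta W}]\geq e^{-5\theta/2}L(\theta)\,\E W .
\]
Since $\int_0^1e^{-5\theta/2}d\theta>1/3$, we get $L(1)\leq e^{-\E W/3}$.
\end{proof}

Pohoata \cite[Section 5]{Poh} showed that $(X-X)(Y-Y)+(X-X)(Y-Y)$ has at least $|X||Y|/2$ elements for real sets, by playing the smallest gap of $X$ against the diameter of $Y$. We need this idea under a hypothesis that holds only on average.

\begin{lem}\label{lem:prod}
Let $X,Y\subset\CC$ be finite sets with at least two elements each, and with $(X-X)(Y-Y)\subset G$. If a seminorm $\rho$ on $G$ satisfies $\E\,\rho((x-x')(y-y'))^2\leq16^{-2}$, then
\[
|\{z\in G:\rho(z)\leq1\}|\geq|X||Y|/12 .
\]
\end{lem}

\begin{proof}
Consider the seminorms
\[
p_1(u)=\big(\E\,\rho(u(y-y'))^2\big)^{1/2},\qquad p_2(w)=\big(\E\,\rho((x-x')w)^2\big)^{1/2}
\]
on the groups generated by $X-X$ and $Y-Y$. By \eqref{eq:markov} there are subsets $X_1\subset X$ and $Y_1\subset Y$, of relative size at least $3/4$, such that $p_1\leq1/4$ on all of $X_1-X_1$ and $p_2\leq1/4$ on all of $Y_1-Y_1$. Both subsets have at least two elements. Let $u$ be a non-zero element of $X_1-X_1$ of least modulus, and let $w$ be an element of $Y_1-Y_1$ of greatest modulus.

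Apply \eqref{eq:markov} to the seminorms $\rho(w\,\cdot)$ and $\rho(u\,\cdot)$, and intersect the resulting sets with $X_1$ and $Y_1$. This gives points $x_0,y_0$ and sets $X_2\subset X_1$, $Y_2\subset Y_1$ with $|X_2|\geq|X|/2$ and $|Y_2|\geq|Y|/2$, such that
\[
\rho\big(w(x-x_0)+u(y-y_0)\big)\leq\tfrac12+\tfrac12\qquad\text{for }(x,y)\in X_2\times Y_2 .
\]
Suppose that two distinct pairs $(x_1,y_1)$ and $(x_2,y_2)$ give the same value of $wx+uy$. Then $x_1\neq x_2$, so $|u||y_1-y_2|=|w||x_1-x_2|\geq|w||u|$. The choice of $w$ forces $|y_1-y_2|=|w|$. At most three points of the plane are pairwise equidistant, so each value is taken at most three times.
\end{proof}

For a set $E$ of characters with $\mu(E)>0$, define a seminorm on $G$ by
\[
\rho_E(z)^2=\frac1{\mu(E)}\int_E|1-\chi(z)|^2d\mu(\chi).
\]
If $\rho_E(z)\leq1$, then $|\int_E\chi(z)\,d\mu|\geq\mu(E)/2$. By Parseval's identity this happens for at most $4/\mu(E)$ elements $z$. Thus, for $X,Y$ as in Lemma \ref{lem:prod},
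\begin{equation}\label{eq:dual}
\E\,\rho_E\big((x-x')(y-y')\big)^2\leq16^{-2}\quad\Longrightarrow\quad\mu(E)\,|X||Y|\leq48 .
\end{equation}
This leads to the comparison with a Gaussian.

\begin{thm}\label{thm:Lq}
Let $X,Y$ be sets as in Lemma \ref{lem:prod}. For every $q>0$,
\[
\int v_{X,Y}^q\,d\mu\leq\frac{C}{|X||Y|\sqrt q}+e^{-q/256},
\]
where $C$ is an absolute constant.
\end{thm}

\begin{proof}
Drop the subscripts and let $E_s=\{N\leq s\}$. The expectation in \eqref{eq:dual} is the average of $N^2$ over $E$, so $\mu(E_{1/16})\leq48/(|X||Y|)$. Moreover $\mu(E_{1/16})<1$, because $\int N^2d\mu=2\PP(x\neq x',\,y\neq y')\geq1/2$.

Kneser's inequality \cite{Kne} states that $\mu(EE')\geq\min\{1,\mu(E)+\mu(E')\}$ for non-empty compact subsets of a torus. If $0<s\leq1/16$ and $k=\lfloor1/(16s)\rfloor\geq1/(32s)$, then the $k$-fold product of $E_s$ lies in $E_{1/16}$. Hence
\[
\mu(E_s)\leq\kappa s,\qquad\kappa\coloneqq\frac{1536}{|X||Y|}.
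\]
So $\mu(v>\lambda)\leq\kappa\sqrt{\log(1/\lambda)}$ for $e^{-1/256}\leq\lambda<1$. The right side is the distribution function of $t\mapsto e^{-t^2/\kappa^2}$ on $[0,\infty)$. Therefore
\[
\int v^qd\mu=\int_0^1q\lambda^{q-1}\mu(v>\lambda)\,d\lambda\leq e^{-q/256}+\int_0^\infty e^{-qt^2/\kappa^2}dt. \qedhere
\]
\end{proof}

For sets, \eqref{eq:inv}, Lemma \ref{lem:bern} and Theorem \ref{thm:Lq} already give $Q(S)\leq Cn^{-5/2}$. H\"older's inequality, with exponents chosen as in \cite[Section 2]{MMR}, extends this to lists. Following \cite{HPZ}, put $M(A)=\sum_i(i-1)^2m_i$, where $m_1\geq m_2\geq\cdots$ are the multiplicities of the values in $A$.

\begin{thm}\label{thm:multi}
For non-constant complex lists $A,B$ of length $n$,
\[
Q(S(A,B))\leq C\sqrt{\frac{n}{M(A)M(B)}}+\exp\Big(-\frac{c\,(M(A)M(B))^{1/3}}n\Big),
\]
where $c$ and $C$ are absolute constants.
\end{thm}

\begin{proof}
Let $X_r$ be the set of values occurring at least $r$ times in $A$, and define $Y_s$ from $B$. The list $A$ is a concatenation of the $X_r$. The triangle inequality through an independent uniform entry of $A$ therefore gives, for any seminorm $p$,
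\[
\sum_r\frac{|X_r|}n\,\E_{x,x'\in X_r}\,p(x-x')^2\leq4\,\E\,p(a-a')^2 .
\]
Use this for both lists, and keep only the layers with at least two elements. With $k_{rs}=|X_r||Y_s|$ and $\gamma=1/(16\cdot72)$, Lemma \ref{lem:bern} yields
\[
|\E\chi(S)|\leq\prod_{r,s}v_{X_r,Y_s}(\chi)^{\gamma k_{rs}/n}.
\]
Put $P=\sum_{r,s}k_{rs}^3$. Since $M(A)=\sum_r\sum_{i\leq|X_r|}(i-1)^2$, we have $P\geq M(A)M(B)$. Take weights $\theta_{rs}=k_{rs}^3/P$ and exponents $q_{rs}=\gamma P/(nk_{rs}^2)$. Then $k_{rs}\sqrt{q_{rs}}=\sqrt{\gamma P/n}$ and $q_{rs}\geq\gamma P^{1/3}/n$. By \eqref{eq:inv}, H\"older's inequality and Theorem \ref{thm:Lq},
\[
Q(S)\leq\prod_{r,s}\Big(\int v_{X_r,Y_s}^{q_{rs}}d\mu\Big)^{\theta_{rs}}\leq C\sqrt{n/P}+e^{-cP^{1/3}/n}. \qedhere
\]
\end{proof}

\section{R\'enyi Entropy Bounds}\label{sec:renyi}

In this section and the next, $A$ and $B$ are sets. We first describe the pairs for which the order $n^{-5/2}$ is attained. The statement and the dyadic pigeonholing in its proof are modelled on \cite[Section 3]{Ngu}. We use Freiman's theorem in the following form.

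\begin{thm}[Freiman \cite{Fre}]\label{thm:freiman}
A finite subset $P$ of a torsion-free abelian group with $|P+P|\leq3|P|-4$ lies in an arithmetic progression with at most $|P+P|-|P|+1$ terms.
\end{thm}

This is usually stated in $\Z$. The general case reduces to that one, because $|P+P|\geq3|P|-3$ when $P$ has affine dimension at least two over $\mathbb{Q}$ \cite{Fre}.

\begin{thm}\label{thm:inverse}
For each $\eta>0$ there is $K$ with the following property. If $A,B\subset\CC$ have size $n$ and $Q(S(A,B))\geq\eta n^{-5/2}$, then an invertible affine image of $A$ contains a set $A'\subset\Z$ with
\[
|A'|\geq n-K,\qquad\sum_{a\in A'}a^2\leq Kn^3 .
\]
The same holds for $B$.
\end{thm}

\begin{proof}
Constants may depend on $\eta$, and we may assume that $n$ is large. Let $E=\{N_{A,B}\leq R/\sqrt n\}$. By \eqref{eq:inv} and Lemma \ref{lem:bern},
\[
\eta n^{-5/2}\leq\mu(E)+e^{-R^2/144}\int v_{A,B}^{n/144}d\mu .
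\]
The integral is $O(n^{-5/2})$ by Theorem \ref{thm:Lq}, so we can fix $R=R(\eta)$ with $\mu(E)\geq\eta n^{-5/2}/2$. On the group generated by $A-A$, define
\[
p(x)=\big(\E\,\rho_E(x(b-b'))^2\big)^{1/2},\qquad P_r=\{x:p(x)\leq r\}.
\]
Applying \eqref{eq:dual} to $Y=B$ and to finite subsets $X$ of $P_{1/32}$, we obtain
\begin{equation}\label{eq:upper}
|P_{1/32}|\leq Cn^{3/2}.
\end{equation}

On the other hand $\E\,p(a-a')^2\leq R^2/n$. By \eqref{eq:markov} there is $a_0\in A$ with $\sum_ap(a-a_0)^2\leq R^2$, and $|P_{2R/\sqrt n}|\geq3n/4$. We have $P_r+P_s\subset P_{r+s}$, and $|X+Y|\geq|X|+|Y|-1$ in a torsion-free group. Adding $\lfloor r\sqrt n/(2R)\rfloor$ copies of $P_{2R/\sqrt n}$ gives
\begin{equation}\label{eq:lower}
|P_r|\geq\frac{rn^{3/2}}{8R}\qquad\text{for }r\geq2R/\sqrt n .
\end{equation}

Let $r_j=2^{-5-j}$. If $|P_{2r_j}|>\frac52|P_{r_j}|$ for $j=1,\dots,J$, then \eqref{eq:upper} and \eqref{eq:lower} give $(5/4)^J\leq C$ for large $n$. So there is $r\in[c,1/64]$ with $|P_r+P_r|\leq\frac52|P_r|\leq3|P_r|-4$. As $0\in P_r$, Theorem \ref{thm:freiman} provides $\lambda\neq0$ and an integer $L\leq Cn^{3/2}$ such that $P_r\subset\lambda\cdot\{-L,\dots,L\}$.

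If $0\neq x\in P_r$, then $p(x)>0$ because $P_r$ is finite, and $\lfloor r/p(x)\rfloor x\in P_r$. Hence $|x/\lambda|\leq2Lp(x)/r$. Take $A'=\{(a-a_0)/\lambda:p(a-a_0)\leq r\}$. At most $R^2/r^2$ elements of $A$ are omitted, and $\sum_{a\in A'}a^2\leq4L^2R^2/r^2$.
\end{proof}

From now on we consider sequences of sets whose sizes tend to infinity, and we suppress the index. Constants may depend on the sequence.

\begin{defn}
A sequence of sets $A\subset\Z$, of size $n\to\infty$, is regular if there is $K\geq1$ such that eventually $\sum_{a\in A}a^2\leq Kn^3$ and every residue class of every modulus $d\geq2$ misses at least $n/K$ elements of $A$.
\end{defn}

Deleting $o(n)$ elements preserves regularity, and $[n]$ is regular.

\begin{cor}\label{cor:core}
Suppose that $Q(S(A,B))\geq\eta n^{-5/2}$ along a sequence. After passing to a subsequence and to affine images, there are regular sets $A_0\subset A$ and $B_0\subset B$ of size $n-o(n)$, contained in $[-n^{9/8},n^{9/8}]$.
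\end{cor}

\begin{proof}
Take $A'$ from Theorem \ref{thm:inverse}. At most $n/4$ of its elements lie outside $[-2\sqrt Kn,2\sqrt Kn]$, so a residue class containing $n/2$ of its elements has bounded modulus. Let $d\geq1$ be the largest modulus for which, along some subsequence, a class $r+d\Z$ with $0\leq r<d$ contains $n-o(n)$ elements of $A'$. Pass to that subsequence, keep those elements, and apply $a\mapsto(a-r)/d$. The resulting sets are regular, since $d$ is maximal and only finitely many moduli need to be considered. Finally, discard the $O(n^{3/4})$ elements of absolute value above $n^{9/8}$. Repeat for $B$.
\end{proof}

\begin{lem}\label{lem:decay}
If $A$ and $B$ are regular and of size $n$, then for large $n$ and $|t|\leq\pi$,
\[
|\E e^{itS(A,B)}|\leq\exp\big(-c\min\{n,n^5t^2\}\big).
\]
\end{lem}

The proof is in the appendix. We combine the lemma with Hoeffding's central limit theorem \cite[Theorem 3]{Hoe}: a real permutation sum with variance $\sigma^2$ is asymptotically normal if $\max_{i,j}|a_i-\bar a||b_j-\bar b|=o(\sigma)$.

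\begin{lem}\label{lem:llt}
Let $A$ and $B$ be regular, of size $n$, with all elements $O(n^{9/8})$. Let $S=S(A,B)$ have mean $m$ and variance $\sigma^2$. Then the density
\[
F(y)\coloneqq\sigma\,\PP(S=\lfloor m+\sigma y\rfloor)
\]
converges to $g$ in $L^\beta(\R)$ for all $\beta\in[1,\infty]$. For $\alpha\in(0,\infty]$,
\[
H_\alpha(S)\geq\log\sigma+h_\alpha(g)-o(1),
\]
with equality up to $o(1)$ when $\alpha>1$.
\end{lem}

\begin{proof}
We have $\sigma_n\leq\sigma\leq C\sigma_n$, so Hoeffding's theorem gives $\E e^{iu(S-m)/\sigma}\to e^{-u^2/2}$. For $|u|\leq\pi\sigma$, Lemma \ref{lem:decay} bounds this characteristic function by $e^{-cu^2}+e^{-cn}$. Fourier inversion and dominated convergence show that $F\to g$ uniformly. Scheff\'e's lemma gives convergence in $L^1$, and hence in each $L^\beta$.

Now $H_\alpha(S)=\log\sigma+h_\alpha(F)$. The claim for $\alpha>1$ follows at once. For $\alpha<1$ use Fatou's lemma, and for $\alpha=1$ let $\beta\downarrow1$ in $H_1\geq H_\beta$.
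\end{proof}

The exceptional elements in Corollary \ref{cor:core} are removed by conditioning. Fix any $A^\circ\subset A$ of size $o(n)$. \emph{Reveal} all pairs $(a,\tau(a))$ for which $a\in A^\circ$ or $(a,\tau(a))\notin A_0\times B_0$. Given these pairs, the rest of $\tau$ is a uniform bijection between sets $A_1\subset A_0$ and $B_1\subset B_0$ of size $n-o(n)$, and $S(A,B)$ is a translate of $S(A_1,B_1)$. Every sequence of outcomes satisfies the hypotheses of Lemma \ref{lem:llt}, with $\sigma\geq(1-o(1))\sigma_n$. Hence, uniformly over the outcomes,
\begin{equation}\label{eq:cond}
H_\alpha(S(A_1,B_1))\geq\log\sigma_n+h_\alpha(g)-o(1).
\end{equation}

\begin{thm}\label{thm:asymp}
For each $\alpha\in(0,\infty]$, both $H_\alpha(T_n)$ and the minimum of $H_\alpha(S(A,B))$ over sets $A,B\subset\CC$ of size $n$ are equal to $\log\sigma_n+h_\alpha(g)+o(1)$.
\end{thm}

\begin{proof}
Suppose that $H_\alpha(S(A,B))\leq\log\sigma_n+h_\alpha(g)-c$ along a sequence. As $H_\infty\leq H_\alpha$, Corollary \ref{cor:core} applies. Then $S(A,B)$ is a mixture of variables satisfying \eqref{eq:cond}, which is a contradiction.

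It remains to bound $H_\alpha(T_n)$ from above. For $\alpha>1$ this is Lemma \ref{lem:llt}. A transposition changes $T_n$ by at most $n^2$, so Azuma's inequality gives
\begin{equation}\label{eq:azuma}
\PP(|T_n-\E T_n|\geq y\sigma_n)\leq2e^{-cy^2},\qquad y\geq0 .
\end{equation}
Let $F_0$ be the density that Lemma \ref{lem:llt} associates with $T_n$. For fixed $\beta\in(0,1]$, \eqref{eq:azuma} and Jensen's inequality on unit intervals give
\begin{equation}\label{eq:tail}
\int_{|y|>\ell}F_0^\beta\leq Ce^{-c\ell^2},\qquad\ell\geq1 .
\end{equation}
So $\int F_0^\alpha\to\int g^\alpha$ for $\alpha<1$. The case $\alpha=1$ follows by monotonicity in $\alpha$.
\end{proof}

\section{Entropy Minimizers}\label{sec:min}

Throughout this section $\alpha\in[1,\infty]$ is fixed.

\subsection{Stability}
We first show that nearly minimal pairs have no exceptional elements.

\begin{prop}\label{prop:stab}
Suppose that $H_\alpha(S(A,B))\leq H_\alpha(T_n)+o(1)$ along a sequence. After passing to a subsequence and to affine images, $A,B\subset\Z$ and $V(A)\sim V(B)\sim V_n$.
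\end{prop}

\begin{proof}
By Theorem \ref{thm:asymp}, we may normalize as in Corollary \ref{cor:core}. Choose any $k=o(n)$ disjoint pairs $(a_r,a_r')$ of distinct elements of $A$, and put
\[
D=\sum_{r=1}^kz_r,\qquad z_r=(a_r-a_r')(\tau(a_r)-\tau(a_r')).
\]
Reveal pairs as above, with $A^\circ$ consisting of the $a_r$ and $a_r'$. Let $f$ and $\sigma^2$ be the mass function and variance of $S(A_1,B_1)$. We claim that
\begin{equation}\label{eq:claim}
\PP(D\in\Z)\to1,\qquad\text{and}\qquad\sigma/\sigma_n\to1,\quad D/\sigma_n\to0\quad\text{in probability.}
\end{equation}

Exchanging $\tau(a_r)$ with $\tau(a_r')$ for all $r$ preserves the law of $\tau$ and subtracts $D$ from the sum. So the law of $S(A,B)$ is the average, over the revealed data, of translates of
\[
f^D\coloneqq\tfrac12\big(f+f(\cdot-D)\big).
\]
Let $\Delta=H_\alpha(f^D)-\log\sigma_n-h_\alpha(g)$. By \eqref{eq:cond}, $\Delta\geq-o(1)$ uniformly. The functional $e^{-\theta H_\alpha}$ is convex, where $\theta=1-1/\alpha$ for $\alpha>1$ and $\theta=1$ for $\alpha=1$. Our hypothesis thus gives $\E e^{-\theta\Delta}\geq1-o(1)$, and so $\Delta\to0$ in probability.

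It is now enough to consider a sequence of outcomes along which $\Delta\to0$. Lemma \ref{lem:llt} and $H_\alpha(f^D)\geq H_\alpha(f)$ give $\sigma\sim\sigma_n$. If $D\notin\Z$ then $H_\alpha(f^D)=H_\alpha(f)+\log2$, so eventually $D\in\Z$. Suppose that $D/\sigma\to d\neq0$ along a subsequence, where $d$ may be infinite. For $\beta>1$, Lemma \ref{lem:llt} gives
\[
H_\beta(f^D)-\log\sigma\to h_\beta\big(\tfrac12(g+g(\cdot-d))\big),
\]
the limit being read as $h_\beta(g)+\log2$ for infinite $d$. The right side is strictly larger than $h_\beta(g)$ for every $\beta\in[1,\infty]$. Taking $\beta=\alpha$, or letting $\beta\downarrow1$ if $\alpha=1$, contradicts $\Delta\to0$. This proves \eqref{eq:claim}.

\emph{Integrality.} Suppose that $A$ contains a non-integer $a_1$ infinitely often. Take $k=1$ and $a_1'\in A_0$. The integers $y$ with $(a_1-a_1')y\in\Z$ form a proper subgroup of $\Z$. Since $B_0$ is regular, $\tau(a_1)-\tau(a_1')$ is an integer outside this subgroup with probability at least $c$. This contradicts \eqref{eq:claim}. So eventually $A\subset\Z$, and by symmetry $B\subset\Z$.

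\emph{Variance.} By \eqref{eq:claim} with $k=0$, we can fix outcomes $A_1,B_1$ with $\sigma\sim\sigma_n$. Both $V(A_1)$ and $V(B_1)$ are at least $(1-o(1))V_n$, so $V(A_1)\sim V_n$. More than half of the elements of $A_1$ then lie within $n$ of its average. Pair the elements $a_r$ of $A\setminus A_1$ with distinct such elements $a_r'$, and put $\Lambda=\sum_r(a_r-a_r')^2$.

Since $B\subset\Z$, each event $|\tau(a_r)-\tau(a_r')|<n/10$ has probability at most $1/4$. By Markov's inequality, $\sum_rz_r^2\geq\Lambda n^2/200$ with probability at least $1/2$. Given the unordered pairs $\{\tau(a_r),\tau(a_r')\}$, the $z_r$ have independent symmetric signs. The Paley--Zygmund inequality then gives $D^2\geq\frac12\sum_rz_r^2$ with conditional probability at least $1/12$. Therefore $\PP(D^2\geq\Lambda n^2/400)\geq1/24$, and \eqref{eq:claim} forces $\Lambda=o(n^3)$. Finally,
\[
V(A)\leq V(A_1)+2\Lambda+2n^2|A\setminus A_1|=(1+o(1))V_n .
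\]
The same argument applies to $B$.
\end{proof}

\subsection{Interpolation}
In this subsection we assume that
\begin{equation}\label{eq:delta}
A,B\subset\Z,\qquad0<\delta\coloneqq\frac{V(A)V(B)}{V_n^2}-1\to0 .
\end{equation}
Our aim is to compare $S(A,B)$ with $T_n$ up to an error that is small relative to $\delta$.

Let $a^1,b^1\in\R^n$ list $A$ and $B$ in increasing order, translated to have sum zero. Let $a^0=b^0=(i-\frac{n+1}2)_{i\in[n]}$, and for $s\in[0,1]$ put
\[
a^s=(1-s)a^0+sa^1,\qquad b^s=(1-s)b^0+sb^1,\qquad S_s=\sum_ia_i^sb^s_{\tau(i)} .
\]
The vector $e=a^1-a^0$ has non-negative integer increments, and
\[
V(A)-V_n=2\langle a^0,e\rangle+\|e\|^2,\qquad2\langle a^0,e\rangle=\sum_{r=1}^{n-1}r(n-r)(e_{r+1}-e_r).
\]
The same holds for $B$. At least one of the two sets is not an interval, so
\begin{equation}\label{eq:close}
\delta\geq\frac{n-1}{V_n}=\frac{12}{n(n+1)}\geq n^{-2},\qquad\|a^s-a^0\|^2,\ \|b^s-b^0\|^2\leq\delta V_n .
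\end{equation}
By bilinearity and the variance formula, this implies
\begin{equation}\label{eq:L2}
\E(S_1-S_0)^2\leq C\delta\sigma_n^2 .
\end{equation}

For $i<j$ and $k\neq l$, let $Z=(a_i^s-a_j^s)(b_k^s-b_l^s)$. The absolute value of each factor is non-decreasing in $s$, so $\partial_s(Z^2)\geq0$. We may therefore choose $(s,i,j,k,l)$ at random, with density proportional to $\partial_s(Z^2)$. Then choose $\tau$ uniformly subject to $\tau(i)=k$ and $\tau(j)=l$, and let $U$ be an independent uniform variable on $[0,1]$. Define
\[
S^*=S_s-UZ,\qquad\Psi(u)=\E e^{iuS^*/\sigma_n}.
\]
This is the construction of \cite{Gol}, with the weight $Z^2$ replaced by its derivative along the path. For fixed $s$ and uniform $\tau$, write $\varphi_s(u)=\E e^{iuS_s/\sigma_n}$.

\begin{lem}\label{lem:identity}
For all $u\in\R$, $\varphi_1(u)-\varphi_0(u)=-\frac\delta2u^2\Psi(u)$.
\end{lem}

\begin{proof}
For uniform $\tau$, let $Z_{ij}$ be the value of $Z$ at $k=\tau(i)$, $l=\tau(j)$. Then $S_s=\frac1n\sum_{i<j}Z_{ij}$. Exchanging $\tau(i)$ and $\tau(j)$ reverses the sign of $\partial_sZ_{ij}$ and turns $S_s$ into $S_s-Z_{ij}$. Hence
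\begin{align*}
\partial_s\E e^{itS_s}&=\frac{it}{2n}\sum_{i<j}\E\Big[(\partial_sZ_{ij})\big(e^{itS_s}-e^{it(S_s-Z_{ij})}\big)\Big]\\
&=-\frac{t^2}{4n}\sum_{i<j}\E\Big[\partial_s(Z_{ij}^2)\,e^{it(S_s-UZ_{ij})}\Big].
\end{align*}
Since $\sum_{i<j}\E Z_{ij}^2=2n\Var(S_s)$, the total weight over $s\in[0,1]$ is $2n\delta\sigma_n^2$. Integrate in $s$ and take $t=u/\sigma_n$.
\end{proof}

Because the factor $\delta$ has been extracted, a rough estimate of $\Psi$ will suffice. The following one is proved in the appendix.

\begin{lem}\label{lem:psi}
For large $n$ and $|u|\leq\sigma_n/(2n^2)$,
\[
|\Psi(u)-e^{-u^2/2}|+|\varphi_0(u)-e^{-u^2/2}|\leq C\delta^{1/5}e^{-cu^2}.
\]
\end{lem}

\begin{thm}\label{thm:perturb}
Under \eqref{eq:delta}, $H_\alpha(S(A,B))\geq H_\alpha(T_n)+(\frac12-o(1))\delta$.
\end{thm}

\begin{proof}
After integer translations, $A$ and $B$ are regular. Indeed, a residue class of modulus at least $2$ containing $0.9n$ elements of $A$ would force $V(A)\geq4V_{\lceil0.9n\rceil}>2V_n$. So Lemma \ref{lem:decay} bounds $|\varphi_0(u)|$ and $|\varphi_1(u)|$ by $\exp(-c\min\{n,u^2\})$ for $|u|\leq\pi\sigma_n$.

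Let $X_0=T_n$ and $m=\E T_n$. Let $X_1$ be an integer translate of $S(A,B)$ whose mean is $m+\zeta$, with $|\zeta|\leq1$. For $x\in\Z$,
\[
\sigma_n\PP(X_1=x)=\frac1{2\pi}\int_{|u|\leq\pi\sigma_n}\varphi_1(u)\,e^{iu\zeta/\sigma_n}e^{-iu(x-m)/\sigma_n}du,
\]
and the same formula holds for $X_0$ with $\varphi_0$ and $\zeta=0$. Omitting the factor $e^{iu\zeta/\sigma_n}$ costs $O(1/\sigma_n)$, which is $O(\delta^{5/4})$ by \eqref{eq:close}. The range $|u|>\sigma_n/(2n^2)$ contributes $O(e^{-cn})$. Define the densities $F_j(y)=\sigma_n\PP(X_j=\lfloor m+\sigma_ny\rfloor)$ for $j=0,1$. Lemmas \ref{lem:identity} and \ref{lem:psi} now give, uniformly on $\R$,
\begin{equation}\label{eq:expansion}
F_0=g+O(\delta^{1/5}),\qquad F_1-F_0=\tfrac\delta2g''+O(\delta^{6/5}).
\end{equation}
We must show that $h_\alpha(F_1)\geq h_\alpha(F_0)+\delta/2-o(\delta)$.

Suppose first that $\alpha=\infty$. As $F_1\to g$ uniformly, its maximum is attained at a point $y=o(1)$, where $g''(y)=-g(0)+o(1)$. Thus $\max F_1\leq\max F_0-\frac\delta2g(0)+o(\delta)$. Since $\max F_0\to g(0)$, the claim follows.

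For $\alpha<\infty$, let $\Phi(x)=x^\alpha$ if $\alpha>1$ and $\Phi(x)=x\log x$ if $\alpha=1$. Put $\ell=\log(1/\delta)$, and divide $\R$ into
\[
I_1=\{g\geq\delta^{1/10}\},\qquad I_2=[-\ell,\ell]\setminus I_1,\qquad I_3=\{|y|>\ell\}.
\]
On $I_1$, both $F_0$ and $F_1$ equal $g\cdot(1+O(\delta^{1/10}))$. Between their values $\Phi'=\Phi'(g)+O(\delta^{1/10})$, and $|\Phi'(g)|\leq C\ell$. The mean value theorem and \eqref{eq:expansion} give
\[
\int_{I_1}\big(\Phi(F_1)-\Phi(F_0)\big)=\frac\delta2\int_{I_1}\Phi'(g)g''+O(\ell^2\delta^{11/10})=\frac\delta2\int_\R\Phi'(g)g''+o(\delta).
\]
On $I_2$ we have $|F_1-F_0|\leq C\ell^2\delta^{11/10}$. On bounded intervals $\Phi$ is H\"older continuous with exponent $19/20$, and $\frac{11}{10}\cdot\frac{19}{20}>1$. So $I_2$ contributes $o(\delta)$.

On $I_3$, \eqref{eq:tail} gives $\int_{I_3}|\Phi(F_0)|\leq C\int_{I_3}F_0^{1/2}=o(\delta)$. Also $\Phi(F_1)\leq CF_1$, and by \eqref{eq:azuma} and \eqref{eq:L2},
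\[
\int_{I_3}F_1\leq\PP\big(|S_0|>\ell\sigma_n/3\big)+\PP\big(|S_1-S_0|>\ell\sigma_n/3\big)\leq2e^{-c\ell^2}+C\delta/\ell^2=o(\delta).
\]
Altogether,
\[
\int\Phi(F_1)\leq\int\Phi(F_0)+\frac\delta2\int\Phi'(g)g''+o(\delta).
\]
For $\alpha=1$ the last integral equals $-1$. For $\alpha>1$ it equals $-(\alpha-1)\int g^\alpha$, while $\int F_0^\alpha\to\int g^\alpha$. In both cases the claim follows.
\end{proof}

\subsection{The exact inequality}
We can now prove the main theorem.

\begin{thm}\label{thm:main}
For each $\alpha\in[1,\infty]$ there is $n_0(\alpha)$ with the following property. Let $A,B\subset\CC$ be sets of size $n\geq n_0(\alpha)$. If both are arithmetic progressions, then $H_\alpha(S(A,B))=H_\alpha(T_n)$. Otherwise,
\[
H_\alpha(S(A,B))\geq H_\alpha(T_n)+\frac5{n^2}.
\]
\end{thm}

\begin{remark}
The proof gives no explicit value of $n_0(\alpha)$. Over $\CC$ some restriction on $n$ is necessary: if $A=B$ is the set of cube roots of unity, then $\PP(S(A,B)=0)=1/2$, whereas $Q(T_3)=1/3$.
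\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is affine invariance. Suppose that the second fails for infinitely many $n$. By Proposition \ref{prop:stab}, we may assume that the counterexamples are sets of integers with $V(A)\sim V(B)\sim V_n$. They are not both intervals, so \eqref{eq:delta} holds. Theorem \ref{thm:perturb} and \eqref{eq:close} then give
\[
H_\alpha(S(A,B))-H_\alpha(T_n)\geq\frac{6-o(1)}{n^2},
\]
a contradiction.
\end{proof}

\section{Erd\H{o}s--Moser Problem}\label{sec:EM}

We return to the conjecture of Hunter, Pohoata and Zhu.

\begin{conj}[{\cite[Conjecture 3.1]{HPZ}}]\label{conj}
For sets $A,B\subset\R$ of size $n$,
\[
Q(S(A,B))\leq\Big(\frac{12}{\sqrt{2\pi}}+o(1)\Big)n^{-5/2}.
\]
\end{conj}

They also suggested that $A=B=[n]$ should be extremal.

\begin{cor}
Conjecture \ref{conj} is true. Moreover, for all sufficiently large $n$ and all subsets $A,B$ of size $n$ of a field of characteristic zero,
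\[
Q(S(A,B))\leq Q(T_n),
\]
with equality if and only if $A$ and $B$ are arithmetic progressions.
\end{cor}

\begin{proof}
The subfield generated by $A\cup B$ embeds in $\CC$, so Theorem \ref{thm:main} applies with $\alpha=\infty$. By Theorem \ref{thm:asymp}, $Q(T_n)\sim g(0)/\sigma_n\sim12n^{-5/2}/\sqrt{2\pi}$.
\end{proof}

For real lists with $M(A)M(B)\geq n^{3+\varepsilon}$, the next estimate was proved in \cite[Theorem 1.3]{HPZ} with an additional factor $\log^2n$. The examples given there show that it is now sharp up to the constant, for every pair of multiplicity profiles in its range.

\begin{cor}
There is an absolute constant $C$ such that complex lists of length $n\geq2$ with $M(A)M(B)\geq C(n\log n)^3$ satisfy
\[
Q(S(A,B))\leq C\sqrt{\frac n{M(A)M(B)}}.
\]
\end{cor}

\begin{proof}
For $C$ large, the exponential term in Theorem \ref{thm:multi} is at most $n^{-5/2}$. It is absorbed by the first term, since $M(A),M(B)\leq n^3$.
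\end{proof}

For $0<\alpha<1$ we have shown only that progressions minimize $H_\alpha$ up to $o(1)$. The limiting order $\alpha=0$ counts the values of $S(A,B)$ and is not governed by the variance. The least number of values has order $n^3$, by \cite{CDK,Poh}.

\appendix
\section*{Supplemental material}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
We first show that every seminorm $p$ on $\Z$ satisfies
\begin{equation}\label{eq:generate}
\max_{|x|\leq n}p(x)\leq Cr,\qquad r\coloneqq\big(\E\,p(a-a')^2\big)^{1/2},
\end{equation}
where $C$ depends only on the regularity constant $K$ of $A$. Take $a_0$ from \eqref{eq:markov}, and let $A^*$ consist of the $a\in A$ with $p(a-a_0)\leq2\sqrt Kr$ and $|a|\leq2Kn$. By Markov's inequality, $A^*$ omits at most $n/(2K)$ elements of $A$. It therefore lies in no residue class of modulus at least $2$, and $D=A^*-A^*$ generates $\Z$. On $D$ we have $p\leq4\sqrt Kr$.

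Let $L=\max D$, so that $n/3\leq L\leq4Kn$. The image $\bar D$ of $D$ in $\Z/L\Z$ is a symmetric generating set, which contains $0$ and has at least $n/3$ elements. Along a shortest path in its Cayley graph, the translates of $\bar D$ at every third vertex are disjoint. So the diameter is at most $36K$. Any integer $x$ with $|x|\leq n$ is thus the sum of at most $36K$ elements of $D$ and a multiple $jL$, where necessarily $|j|\leq36K+3$. As $L\in D$, \eqref{eq:generate} follows.

Let $N=N_{A,B}(\chi)$ for $\chi(z)=e^{itz}$. Apply \eqref{eq:generate} to $p(x)=(\E|1-e^{itx(b-b')}|^2)^{1/2}$. Then, for each fixed $x$, apply it with $B$ in place of $A$ to $y\mapsto|1-e^{itxy}|$. We obtain
\[
|1-e^{itxy}|\leq CN\qquad\text{for all }x,y\in[n].
\]
The products $xy$ include $2^j$ for $0\leq j\leq2\lfloor\log_2n\rfloor$. For the largest such $j$ with $2^j|t|\leq\pi$, we have $2^j|t|\geq\min\{\pi/2,n^2|t|/4\}$. Since $|1-e^{i\theta}|\geq2|\theta|/\pi$ on $[-\pi,\pi]$, it follows that $N\geq c\min\{1,n^2|t|\}$. Now apply Lemma \ref{lem:bern}.
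\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
Put $\varepsilon=\delta^{1/4}$. By \eqref{eq:close}, $\varepsilon\geq n^{-1/2}$, and all entries of $a^s$ and $b^s$ have absolute value at most $\varepsilon n^{3/2}$. Call an entry \emph{large} if its absolute value exceeds $n$. A large entry satisfies $|b_k^s|\leq2|b_k^s-b_k^0|$, so
\begin{equation}\label{eq:large}
\sum_{k:\,|b_k^s|>n}(b_k^s)^2\leq4\delta V_n,
\end{equation}
and likewise for $a^s$.

\emph{Step 1: comparison of $\Psi$ with $\varphi_0$.} The weight $\partial_s(Z^2)$ is the sum of two non-negative terms,
\[
\partial_s\big[(a_i^s-a_j^s)^2\big](b_k^s-b_l^s)^2+(a_i^s-a_j^s)^2\,\partial_s\big[(b_k^s-b_l^s)^2\big].
\]
Under the first term, given $(s,i,j)$, the pair $(k,l)$ has weight $(b_k^s-b_l^s)^2$. These weights sum to $2nV(b^s)\geq2nV_n$. By \eqref{eq:large}, the pairs involving a large entry contribute at most $32n\delta V_n$. The second term is treated symmetrically. So, with probability at least $1-16\delta$, one of the pairs $(a_i^s,a_j^s)$ and $(b_k^s,b_l^s)$ contains no large entry.

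Condition on such a choice of $(s,i,j,k,l)$. Then $Z$, and the terms with index $i$ or $j$ in $S_s$ and $S_0$, are all $O(\varepsilon\sigma_n)$. The rest of $S_s-S_0$ is
\[
\sum_{r\neq i,j}(a_r^s-a_r^0)\,b^s_{\tau(r)}+\sum_{r\neq i,j}a_r^0\,(b^s_{\tau(r)}-b^0_{\tau(r)}).
\]
These are permutation sums of length $n-2$. Their variances are $O(\delta\sigma_n^2)$ by \eqref{eq:close}. Their means are $O(n^2)=O(\varepsilon\sigma_n)$, since each list arises from a list with sum zero by deleting two entries of size $O(n^{3/2})$. Hence the conditional mean of $|S^*-S_0|$ is $O(\varepsilon\sigma_n)$. Finally, the conditioned permutation is obtained from a uniform one by at most two transpositions, which change $S_0$ by $O(n^2)$. Thus
\begin{equation}\label{eq:step1}
|\Psi(u)-\varphi_0(u)|\leq C\varepsilon(1+|u|).
\end{equation}

\emph{Step 2: comparison of $\varphi_0$ with the Gaussian.} The exchange used in Lemma \ref{lem:identity}, applied at $s=0$, gives
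\[
\frac d{dt}\E e^{itS_0}=-\frac t{2n}\sum_{i<j}\E\big[Z_{ij}^2\,e^{it(S_0-UZ_{ij})}\big].
\]
Here $|Z_{ij}|\leq n^2$ and $\sum_{i<j}\E Z_{ij}^2=2n\sigma_n^2$. Conditioning on $\tau(i),\tau(j)$ and using the coupling from Step 1, we get $\varphi_0'(u)=-u\varphi_0(u)+O(\varepsilon u^2)$. Multiplying by $e^{u^2/2}$ and integrating yields
\begin{equation}\label{eq:step2}
|\varphi_0(u)-e^{-u^2/2}|\leq C\varepsilon|u| .
\end{equation}

\emph{Step 3: decay.} Given any $(s,i,j,k,l)$ and $U$, the variable $S^*$ is a translate of a permutation sum of length $n-2$. The entries of each of its lists are at least $1$ apart, and by \eqref{eq:large} only $O(\delta n)$ of them are large. So in each list, at least half of the pairs of entries are at a distance between $n/10$ and $2n$. For $\chi(z)=e^{itz}$ with $|t|\leq1/(2n^2)$, these lists therefore have $N^2\geq cn^4t^2$. Lemma \ref{lem:bern} gives $|\Psi(u)|\leq e^{-cu^2}$ for $|u|\leq\sigma_n/(2n^2)$, and the same argument applies to $\varphi_0$.

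In this range the quantity in the lemma is thus at most $Ce^{-cu^2}$. By \eqref{eq:step1} and \eqref{eq:step2} it is also at most $C\varepsilon(1+|u|)$. The geometric mean of these two bounds, with weights $1/5$ and $4/5$, gives the result.
\end{proof}

\end{document}
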